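\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Nguyen's theorem]{A short proof of Nguyen's theorem on the Monge-Amp\`ere type equation on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
N.~C.~Nguyen showed that on a compact Hermitian manifold the equation $(\omega+dd^c\varphi)^n=e^{\lambda\varphi}f\omega^n$, $\lambda>0$, has exactly one continuous solution for each non-zero density $f\geq 0$ in $L^p$, $p>1$. We derive this from Cherrier's smooth theorem by means of one estimate, which gives the lower bound, the stability and the uniqueness together. The estimate is proved by touching a function from below with the exponential of an envelope on a flat torus. Neither Ko\l odziej's $L^\infty$ estimate nor a Hermitian comparison principle is used.
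\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ with a Hermitian metric $\omega$, and let $0\leq f\in L^p(X,\omega^n)$, where $1<p<\infty$. This note is about the equation
\begin{equation}
\label{eq-main}
	(\omega+dd^c\varphi)^n=e^{\lambda\varphi}f\omega^n,\qquad \omega+dd^c\varphi\geq 0,
\end{equation}
in which $\lambda\geq 0$ is a constant and $dd^c=\frac{i}{\pi}\partial\bar\partial$.

For smooth positive $f$, it was solved by Cherrier \cite{Ch87} when $\lambda>0$, and by Tosatti and Weinkove \cite{TW10}, up to a constant factor on the right, when $\lambda=0$.

The theory for $L^p$ densities starts from Ko\l odziej's uniform estimate \cite{Ko98}. Dinew and Ko\l odziej \cite{DK12} carried it over to Hermitian metrics. Ko\l odziej and Nguyen \cite{KN15} then found continuous solutions for $\lambda=0$, using capacities and a modified comparison principle that controls the torsion of $\omega$. From their existence, comparison and stability theorems Nguyen deduced the following result \cite[Theorem 0.1]{Ng16}. Our purpose is to give it a short direct proof.

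\begin{theorem}[Nguyen]
\label{thm-main}
Suppose that $\lambda>0$, $0\leq f\in L^p(X,\omega^n)$ for some $p>1$, and $\int_Xf\omega^n>0$. Then exactly one continuous function $\varphi:X\to\bR$ satisfies \eqref{eq-main} in the sense of currents.
\end{theorem}

The shortest earlier route known to us combines the work of Guedj and Lu \cite{GL3} with that of Lu, Phung and T\^o \cite{LPT21}; see also \cite{DZZ26a}. Besides Cherrier's theorem and an easy upper bound, it has four steps:
\begin{enumerate}
\item Ko\l odziej's theorem on the Dirichlet problem with $L^p$ data in a ball;
\item the gluing of local solutions into a bounded global subsolution;
\item a domination principle for non-closed $\omega$;
\item a perturbation argument, which gives stability.
\end{enumerate}
The first step is the deep one. Ko\l odziej's estimate now has several other proofs, based on auxiliary equations and De Giorgi iteration \cite{GPT23}, on envelopes \cite{GL1}, on a reduction to Yau's estimate \cite{GL25}, and, very recently, on Yau's theorem and the heat kernel of the linearised equation \cite{GSS26}. These can serve in place of the first step, but the passage to a non-closed metric still has to be made.

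We replace steps (1)--(3), including the proof of Ko\l odziej's estimate, with Propositions~\ref{prop-touch} and \ref{prop-min}. Each takes about half a page. The idea is that on a flat torus any continuous function can be touched from below, at points where it is almost minimal, by a function which is essentially $e^{\gamma v}$ plus a constant. Here $v$ is quasi-plurisubharmonic, $\sup v=0$, and the whole Monge-Amp\`ere mass of $v$ lies on the contact set. One application of H\"older's inequality then gives the estimate. A coordinate ball of $X$ fits into a torus, so the estimate passes to $X$ without any differentiation of $\omega$.

We quote Cherrier's smooth theorem, as \cite{Ng16} does, together with the uniform integrability of quasi-plurisubharmonic functions and the basic properties of the Bedford-Taylor operator. The argument involves no capacity, iteration, auxiliary equation or Gauduchon metric.

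Several of its ideas come from elsewhere. Taking the envelope of a concave function of the solution, and comparing measures on the contact set, is the method of Guedj and Lu \cite{GL1,GL3}, which is the closest to ours. They also use envelopes of differences of potentials to prove domination principles \cite{GL3}, and bounded convex functions of potentials as subsolutions \cite{GL25}. Localisation at a minimum point is due to B\l ocki \cite{Bl11}. Proposition~\ref{prop-min} is a complex Alexandrov-Bakelman-Pucci inequality; for such inequalities for $C^2$ functions see Liu \cite{Liu24}. Our version of step (4) follows \cite{GLZ18,LPT21}, and the upper bound is a variant of the one in \cite{Ng16}. The point that appears to be new is the choice of the envelope in Proposition~\ref{prop-touch}. In \cite{GL1} the weight is built from the distribution function of the solution, and the supremum of the envelope has to be estimated. Here the weight is explicit, and the supremum is made zero by the intermediate value theorem.

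The formula for the constant in the case $\lambda=0$ \cite[Corollary 0.2]{Ng16} follows at once, with a rate.

\begin{corollary}
\label{cor-const}
Let $f$ be as in Theorem~\ref{thm-main}, and let $\varphi_\lambda$ be the solution for $\lambda>0$. If a continuous $\omega$-plurisubharmonic function $\varphi$ satisfies $(\omega+dd^c\varphi)^n=cf\omega^n$ with $c>0$, then
\[
	|\lambda\varphi_\lambda-\log c|\leq\lambda\,(\max_X\varphi-\min_X\varphi).
\]
Thus $e^{\lambda\varphi_\lambda}\to c$ uniformly as $\lambda\to0$, and $f$ determines $c$.
\end{corollary}

Nguyen also considered degenerate background forms, following the work of Eyssidieux, Guedj and Zeriahi \cite{EGZ09} on K\"ahler manifolds. He reached bounded solutions through mass estimates, energy estimates and the class $\mathcal E^1$. Proposition~\ref{prop-touch} gives them directly.

\begin{theorem}[Nguyen]
\label{thm-degenerate}
Let $f$ be as in Theorem~\ref{thm-main}, and let $\beta\geq0$ be a smooth closed $(1,1)$-form on $X$ with $\int_X\beta^n>0$. Then exactly one bounded $\beta$-plurisubharmonic function $\varphi$ satisfies $(\beta+dd^c\varphi)^n=e^\varphi f\omega^n$.
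\end{theorem}

\begin{remark}
In \cite[Theorem 0.3]{Ng16} this last solution is also stated to be continuous, with a reference to \cite{EGZ11} for that step. We do not prove that assertion. See \cite{DZZ26b} for the present state of the continuity problem for degenerate forms.
\end{remark}

Section~\ref{sec-estimates} contains the two propositions. Theorem~\ref{thm-main} and Corollary~\ref{cor-const} are proved in Section~\ref{sec-equation}. Section~\ref{sec-degenerate}, which is not needed for them, treats Theorem~\ref{thm-degenerate}.

\section{Pluripotential estimates near a minimum}
\label{sec-estimates}

We begin with notation and classical facts. For a smooth $(1,1)$-form $\theta\geq0$, we denote by $PSH(\theta)$ the set of $\theta$-plurisubharmonic ($\theta$-psh) functions, and we put $\theta_u=\theta+dd^cu$. Norms $\|\cdot\|_r$ refer to the volume form of the Hermitian manifold at hand. An inequality between measures holds \emph{on} a Borel set if it holds for their restrictions to that set.

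Wedge products of currents $\theta_u$ with bounded potentials are defined locally: one chooses a smooth $g$ with $dd^cg\geq\theta$, writes $\theta_u=dd^c(u+g)-(dd^cg-\theta)$, and expands. These products are positive and multilinear. They are weakly continuous along uniformly convergent sequences and along uniformly bounded decreasing sequences (see \cite{BT82,DK12}). In particular $(T_1+T_2)^n\geq T_1^n+T_2^n$ for two such currents.

Let $(Y,\omega)$ be any compact connected Hermitian manifold of dimension $n$, and let $\theta\geq0$ be a smooth $(1,1)$-form on $Y$. There are constants $\alpha,C>0$ such that
\begin{equation}
\label{eq-skoda}
	\|v\|_1\leq C\quad\mbox{and}\quad\int_Ye^{-\alpha v}\omega^n\leq C
	\qquad\mbox{if } v\in PSH(\theta),\ \sup_Yv=0.
\end{equation}
The first bound comes from the sub-mean value inequality \cite[Proposition 2.1]{DK12}. The second follows from the first and the uniform form of Skoda's local integrability theorem \cite{Sk72}; see \cite[Theorem 8.11]{GZ17}. For Theorem~\ref{thm-main} we need the second bound only on a flat torus.

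Next, let $\beta\geq0$ be a smooth \emph{closed} $(1,1)$-form on $Y$. The envelope of $Q\in C(Y)$ is
\[
	P(Q)=\sup\{v\in PSH(\beta):v\leq Q\}.
\]
Its upper semicontinuous regularisation is a competitor, so $P(Q)\in PSH(\beta)$. The definition gives
\begin{equation}
\label{eq-env}
	\min_YQ\leq P(Q)\leq Q,\qquad |P(Q)-P(Q')|\leq\|Q-Q'\|_\infty.
\end{equation}
Near a point where $P(Q)<Q$, the sum of $P(Q)$ and a local potential of $\beta$ is a maximal psh function, so its Monge-Amp\`ere measure vanishes (\cite[Section 9]{BT82}; see also \cite[Theorem 2.3]{GL2}). With Stokes' theorem this yields
\begin{equation}
\label{eq-mass}
	\int_{\{P(Q)=Q\}}\beta_{P(Q)}^n=\int_Y\beta^n.
\end{equation}
If $Y$ is a torus and $\beta$ has constant coefficients, then $P$ commutes with translations, and \eqref{eq-env} shows that $P(Q)$ is continuous. For this reason all potentials in the proof of Theorem~\ref{thm-main} are continuous.

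The two inequalities below are standard (see \cite{GL1,GL2}). We recall their proofs.

\begin{lemma}
\label{lem-basic}
{\rm(a)} If $u\leq v$ are bounded $\theta$-psh functions on an open set, then $\theta_u^n\leq\theta_v^n$ on $\{u=v\}$.

{\rm(b)} Let $v\leq0$ be bounded and $\beta$-psh. Let $\chi:\bR\to\bR$ be smooth, convex and increasing, with $\chi'(0)<1$. Then $\chi(v)$ is $\beta$-psh and $\beta_{\chi(v)}^n\geq\chi'(v)^n\beta_v^n$.
\end{lemma}

\begin{proof}
Suppose first that $u$ and $v$ are continuous.

(a) For $\delta>0$, the function $v_\delta=\max\{u+\delta,v\}$ equals $u+\delta$ on the open set $\{u+\delta>v\}$. Hence $\theta_{v_\delta}^n\geq\mathbf 1_{\{u=v\}}\theta_u^n$. As $\delta\to0$, $v_\delta$ tends to $v$ uniformly.

(b) For smooth $v$ we have, wherever $\chi'(v)\leq1$,
\[
	\beta_{\chi(v)}=\chi'(v)\beta_v+(1-\chi'(v))\beta+\chi''(v)\,dv\wedge d^cv\geq\chi'(v)\beta_v.
\]
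In general, write $\beta=dd^cg$ locally and mollify $v+g$. This gives smooth $\beta$-psh functions $v_j\searrow v$, with $\chi'(v_j)\leq1$ for large $j$. The convergence is locally uniform, so the inequality passes to the limit.

The bounded case is needed only in Section~\ref{sec-degenerate}. The same proofs apply, because the products are local in the plurifine topology, and their convergence along decreasing sequences persists after multiplication by the bounded quasi-continuous function $\chi'(v)^n\leq\chi'(v_j)^n$ (see \cite{BT87}).
\end{proof}

We come to the main estimate. The essential feature is that its constant does not depend on $w$.

\begin{proposition}[Touching from below]
\label{prop-touch}
Let $\beta\geq0$ be a smooth closed $(1,1)$-form on $(Y,\omega)$ with $\int_Y\beta^n>0$, and let $p>1$. There is $c_0=c_0(Y,\omega,\beta,p)>0$ with the following property. For every $w\in C(Y)$ with $\min_Yw=0$ there is a bounded $\rho\in PSH(\beta)$ such that
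\begin{itemize}
\item[(a)] $\rho\leq w$ and $\rho<1$ on $Y$;
\item[(b)] if $0\leq h\in L^p$ and $\beta_\rho^n\leq h\omega^n$ on $K=\{\rho=w\}$, then $\|h\|_p\geq c_0$.
\end{itemize}
If $Y$ is a torus and $\beta$ has constant coefficients, then $\rho$ is continuous.
\end{proposition}

\begin{proof}
Let $q=p/(p-1)$. By \eqref{eq-skoda} we can fix $0<\gamma\leq1$ and $A>0$, independent of $w$, such that
\[
	\|v\|_1\leq A\quad\mbox{and}\quad\|e^{-n\gamma v}\|_q\leq A
	\qquad\mbox{if } v\in PSH(\beta),\ \sup_Yv=0.
\]
The set $U=\{w<\frac14\}$ is open and non-empty. Choose $0<\varepsilon\leq\frac14$ with $\varepsilon A\leq\frac14\int_U\omega^n$, and put
\[
	\chi(x)=\tfrac14e^{\gamma x}+\varepsilon x.
\]
This is a convex increasing bijection of $\bR$ with Lipschitz inverse, and $\chi'(0)\leq\frac12$. For $s\in\bR$ consider
\[
	v_s=P\big(\chi^{-1}(w-s)\big).
\]
By \eqref{eq-env}, the number $\sup_Yv_s$ depends continuously on $s$, and it lies between $\chi^{-1}(-s)$ and $\chi^{-1}(\max_Yw-s)$. It therefore takes every real value. Fix $s$ with $\sup_Yv_s=0$, and set
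\[
	v=v_s,\qquad\rho=\chi(v)+s.
\]
Then $\rho\leq w$, and $K$ is exactly the contact set $\{v=\chi^{-1}(w-s)\}$. The function $\rho$ is bounded, and it is continuous whenever $v$ is. By Lemma~\ref{lem-basic}(b), it is $\beta$-psh and
\begin{equation}
\label{eq-chain}
	\beta_\rho^n\geq(\gamma/4)^ne^{n\gamma v}\beta_v^n.
\end{equation}

On $U$ we have $s\leq w-\chi(v)\leq\frac14+\varepsilon|v|$. Averaging over $U$ gives $s\leq\frac12$. Hence $\rho\leq\chi(0)+s\leq\frac34$, which proves (a).

If $h$ is as in (b), then \eqref{eq-mass}, \eqref{eq-chain} and H\"older's inequality give
\[
	\int_Y\beta^n=\int_K\beta_v^n
	\leq(4/\gamma)^n\int_Ke^{-n\gamma v}h\,\omega^n
	\leq(4/\gamma)^nA\,\|h\|_p.
\]
So (b) holds with $c_0=(\gamma/4)^nA^{-1}\int_Y\beta^n$.
\end{proof}

We now return to $(X,\omega)$, where a form like $\beta$ need not exist, and work in a coordinate ball.

\begin{proposition}[Minimum principle]
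\label{prop-min}
For $p>1$ there is $c_1=c_1(X,\omega,p)>0$ with the following property. Let $u,v\in PSH(\omega)\cap C(X)$ and $0<t\leq1$. Put
\[
	m=\min_X\,[u-(1-t)v],\qquad S=\{u-(1-t)v<m+t\}.
\]
If $0\leq h\in L^p$ and
\[
	\omega_u^n\leq(1-t)^n\omega_v^n+h\omega^n\quad\mbox{on } S,
\]
then $\|h\|_p\geq c_1t^n$.
\end{proposition}

\begin{proof}
Let $B\subset\bC^n$ be the unit ball and let $\beta=dd^c|z|^2$. By compactness there is $a=a(X,\omega)\in(0,1]$ such that every point of $X$ is the centre of a chart containing $\overline B$ in which
\[
	2a\beta\leq\omega\leq a^{-1}\beta\quad\mbox{on } B.
\]
Take such a chart centred at a point where the minimum $m$ is attained. We regard $\overline B$ also as a subset of the torus $Y=\bC^n/(3\bZ+3i\bZ)^n$, which we equip with the flat metric $\beta$. Define
\[
	w=\min\Big\{1,\ \frac{u-(1-t)v-m}{at}+|z|^2\Big\}\quad\mbox{on } B,
	\qquad w=1\quad\mbox{on } Y\setminus B.
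\]
Since $|z|^2\leq w\leq1$ on $B$, the function $w$ is continuous on $Y$, and $\min_Yw=w(0)=0$. Let $\rho$, $K$ and $c_0=c_0(n,p)$ be given by Proposition~\ref{prop-touch}. As $\rho<1$, we have $K\subset\{w<1\}\subset B\cap S$.

On $B$, the function
\[
	\psi=(1-t)v+m+at(\rho-|z|^2)
\]
satisfies $\psi\leq u$, with equality on $K$. Moreover,
\[
	\omega_\psi=(1-t)\omega_v+at\,\beta_\rho+t(\omega-2a\beta)
\]
is a sum of three positive currents. Lemma~\ref{lem-basic}(a) now gives, on $K$,
\[
	(1-t)^n\omega_v^n+(at)^n\beta_\rho^n\leq\omega_\psi^n\leq\omega_u^n\leq(1-t)^n\omega_v^n+h\omega^n.
\]
Hence $\beta_\rho^n\leq(a^2t)^{-n}\mathbf 1_Bh\,\beta^n$ on $K$. By Proposition~\ref{prop-touch}(b),
\[
	c_0\leq(a^2t)^{-n}\Big(\int_Bh^p\beta^n\Big)^{1/p}\leq a^{-3n}t^{-n}\|h\|_p.
\]
We may take $c_1=a^{3n}c_0$.
\end{proof}

\section{The Monge-Amp\`ere type equation with $L^p$ density}
\label{sec-equation}

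In this section $\lambda>0$. The only existence result that we use is the smooth one.

\begin{theorem}[Cherrier {\cite[Th\'eor\`eme 1, p.~373]{Ch87}}]
\label{thm-cherrier}
If $f$ is smooth and positive, then \eqref{eq-main} has a smooth solution $\varphi$ with $\omega_\varphi>0$.
\end{theorem}

The lower bound, the stability and the uniqueness are all contained in the next lemma. Part (b) is a one-sided form of the stability estimate of \cite{LPT21}.

\begin{lemma}
\label{lem-stability}
Let $0\leq f,g\in L^p$, and let $u,v\in PSH(\omega)\cap C(X)$. Assume that $\omega_u^n\leq e^{\lambda u}f\omega^n$.
\begin{itemize}
\item[(a)] We have $e^{\lambda(\min_Xu+1)}\|f\|_p\geq c_1$.
\item[(b)] If $\omega_v^n\geq e^{\lambda v}g\omega^n$ and $|u|,|v|\leq M$, then
\[
	v-u\leq C\,\|(f-g)_+\|_p^{1/n},\qquad C=C(n,\lambda,M,c_1).
\]
In particular, $v\leq u$ if $f\leq g$.
\end{itemize}
\end{lemma}

\begin{proof}
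For (a), apply Proposition~\ref{prop-min} with $t=1$ and $h=e^{\lambda(\min_Xu+1)}f$.

For (b), we may assume that $\delta=\max_X(v-u)$ is positive. Put
\[
	L=4M+1+2n/\lambda,\qquad t=\delta/L.
\]
Since $\delta\leq2M$, we have $t\leq\frac12$, and so $e^{-2t}\leq1-t$. Let $m$ and $S$ be as in Proposition~\ref{prop-min}. Evaluating at a maximum point of $v-u$ shows that $m\leq-\delta+tM$. Hence, on $S$,
\[
	u-v<m+t+tM\leq-\delta+(2M+1)t\leq-2nt/\lambda.
\]
Thus $e^{\lambda u}\leq(1-t)^ne^{\lambda v}$ on $S$, and on this set
\[
	\omega_u^n\leq e^{\lambda u}g\,\omega^n+e^{\lambda M}(f-g)_+\omega^n
	\leq(1-t)^n\omega_v^n+e^{\lambda M}(f-g)_+\omega^n.
\]
Proposition~\ref{prop-min} gives $c_1(\delta/L)^n\leq e^{\lambda M}\|(f-g)_+\|_p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Uniqueness is Lemma~\ref{lem-stability}(b) with $f=g$, applied in both directions.

For existence, choose smooth $f_j>0$ converging to $f$ in $L^p$. Theorem~\ref{thm-cherrier} provides smooth $\varphi_j\in PSH(\omega)$ with
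\begin{equation}
\label{eq-approx}
	\omega_{\varphi_j}^n=e^{\lambda\varphi_j}f_j\omega^n.
\end{equation}
By Lemma~\ref{lem-stability}(a), the $\varphi_j$ are uniformly bounded from below.

To bound them from above, put
\[
	M_j=\max_X\varphi_j,\quad\psi_j=\varphi_j-M_j,\quad g_j=\min\{f_j,1\},\quad b_j=\int_Xg_j\omega^n.
\]
The norms $\|\psi_j\|_1$ are bounded by \eqref{eq-skoda}, and $b_j\to\int_X\min\{f,1\}\omega^n>0$. Since $g_j\leq f_j^{1/n}$, the arithmetic-geometric mean inequality and \eqref{eq-approx} give $e^{\lambda\varphi_j/n}g_j\omega^n\leq\omega_{\varphi_j}\wedge\omega^{n-1}$. By Jensen's inequality and Stokes' theorem,
\begin{align*}
	b_j\exp\Big[\frac{\lambda}{n}\Big(M_j-\frac{\|\psi_j\|_1}{b_j}\Big)\Big]
	&\leq\int_Xe^{\lambda\varphi_j/n}g_j\omega^n\\
	&\leq\int_X\omega^n+\int_X\psi_j\,dd^c(\omega^{n-1}).
\end{align*}
The last expression is bounded, so the $M_j$ are bounded from above.

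The sequence $\varphi_j$ is therefore uniformly bounded, and Lemma~\ref{lem-stability}(b) gives
\[
	\|\varphi_j-\varphi_k\|_\infty\leq C\,\|f_j-f_k\|_p^{1/n}
\]
with $C$ independent of $j$ and $k$. Hence $\varphi_j$ converges uniformly to some $\varphi\in PSH(\omega)\cap C(X)$. In \eqref{eq-approx} the left hand side tends weakly to $\omega_\varphi^n$, while $e^{\lambda\varphi_j}f_j\to e^{\lambda\varphi}f$ in $L^p$. So $\varphi$ solves \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-const}]
Put
\[
	u=\varphi-\min_X\varphi+\lambda^{-1}\log c,\qquad v=\varphi-\max_X\varphi+\lambda^{-1}\log c.
\]
Then $e^{\lambda v}\leq c\leq e^{\lambda u}$, so $\omega_u^n\leq e^{\lambda u}f\omega^n$ and $\omega_v^n\geq e^{\lambda v}f\omega^n$. Lemma~\ref{lem-stability}(b) gives $v\leq\varphi_\lambda\leq u$, which implies the stated inequality.
\end{proof}

\section{The equation with a degenerate background form}
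\label{sec-degenerate}

Now $X$ itself carries a closed form $\beta\geq0$ with $\int_X\beta^n>0$, so Proposition~\ref{prop-touch} applies with $Y=X$. As in \cite{Ng16}, we approximate $\beta$ by the metrics $\beta+\varepsilon\omega$.

\begin{proof}[Proof of Theorem~\ref{thm-degenerate}]
For $0<\varepsilon\leq1$, Theorem~\ref{thm-main} provides a continuous $(\beta+\varepsilon\omega)$-psh function $\varphi_\varepsilon$ with
\begin{equation}
\label{eq-eps}
	(\beta+\varepsilon\omega+dd^c\varphi_\varepsilon)^n=e^{\varphi_\varepsilon}f\omega^n.
\end{equation}
If $\varepsilon<\varepsilon'$, then $(\beta+\varepsilon'\omega+dd^c\varphi_\varepsilon)^n\geq e^{\varphi_\varepsilon}f\omega^n$. Lemma~\ref{lem-stability}(b), for the metric $\beta+\varepsilon'\omega$, gives $\varphi_\varepsilon\leq\varphi_{\varepsilon'}$.

Let $m_\varepsilon=\min_X\varphi_\varepsilon$, and apply Proposition~\ref{prop-touch} to $w=\varphi_\varepsilon-m_\varepsilon$. On $K=\{\rho=w\}$ we have $w<1$, so Lemma~\ref{lem-basic}(a) gives, on $K$,
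\[
	\beta_\rho^n\leq(\beta+\varepsilon\omega+dd^c\rho)^n
	\leq(\beta+\varepsilon\omega+dd^cw)^n\leq e^{m_\varepsilon+1}f\omega^n.
\]
Hence $e^{m_\varepsilon+1}\|f\|_p\geq c_0$, where $c_0$ does not depend on $\varepsilon$. As $\varepsilon\searrow0$, the functions $\varphi_\varepsilon$ therefore decrease to a bounded $\varphi\in PSH(\beta)$. Passing to the limit in \eqref{eq-eps}, we get $\beta_\varphi^n=e^\varphi f\omega^n$.

Uniqueness follows from the usual argument for closed forms. Let $u,v\in PSH(\beta)$ be bounded. By Lemma~\ref{lem-basic}(a), the measure $\beta_{\max\{u,v\}}^n$ dominates $\beta_v^n$ on $\{u<v\}$ and $\beta_u^n$ on $\{u\geq v\}$. It has the same total mass as $\beta_u^n$, so
\begin{equation}
\label{eq-cp}
	\int_{\{u<v\}}\beta_v^n\leq\int_{\{u<v\}}\beta_u^n.
\end{equation}
If $u$ and $v$ are both solutions, this forces $f=0$ almost everywhere on $\{u<v\}$. Thus $\beta_u^n$ vanishes on that set. Let $\phi$ be a bounded solution for the density $1$, lowered by a constant so that $\phi\leq v$. Then $\beta_\phi^n\geq\delta\omega^n$ for some $\delta>0$. For $0<t<1$, the set $E_t=\{u<(1-t)v+t\phi\}$ lies in $\{u<v\}$. Applying \eqref{eq-cp} to $u$ and $(1-t)v+t\phi$, we obtain
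\[
	t^n\delta\int_{E_t}\omega^n\leq\int_{E_t}\beta_u^n=0.
\]
Letting $t\to0$ shows that $u\geq v$ almost everywhere, hence everywhere. By symmetry, $u=v$.
\end{proof}

\end{document}
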